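# A short proof of global solvability for the generalized Zakharov–Kuznetsov equation in a strip

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baykova and Faminskii proved global existence of weak solutions to the generalized Zakharov–Kuznetsov equation in a strip, for data in weighted $L^2$ and $H^1$ spaces, and uniqueness in a weighted $H^1$ class. We give a short, self-contained proof of these results for all four of their boundary conditions and all their weight exponents. One approximate equation, solved by Picard iteration in $L^2$, and one pointwise commutator bound replace the parabolic regularization and the auxiliary linear theory. For existence, the nonlinearity need only be locally Lipschitz and $o(|s|^3)$ at infinity.

## 1. The theorem and earlier work

Let $\Sigma=\mathbb R\times(0,L)$, $Q_r=(-r,r)\times(0,L)$ and $T>0$. We consider
$$
u_t+\partial_x\bigl(\Delta u+g(u)\bigr)=f\quad\text{in }(0,T)\times\Sigma,\qquad u(0)=u_0, \tag{1}
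$$
with one of the following boundary conditions:

- (a) $u=0$ at $y=0,L$;
- (b) $u_y=0$ at $y=0,L$;
- (c) $u=0$ at $y=0$ and $u_y=0$ at $y=L$;
- (d) $u$ and $u_y$ take the same values at $y=0$ and $y=L$.

Let $V\subset H^1(\Sigma)$ be the subspace defined by those conditions that do not involve $u_y$. An integral without limits is over $\Sigma$, and $\|\cdot\|$ is the norm of $L^2=L^2(\Sigma)$.

A *test function* is a function $\varphi\in C^\infty([0,T]\times\overline\Sigma)$ that satisfies the boundary condition and vanishes for $t=T$ and for large $|x|$. A *weak solution* is a function $u\in L^\infty(0,T;L^2)$ such that $g(u)\in L^1((0,T)\times Q_r)$ for all $r$ and, for every test function,
$$
\int_0^T\!\!\int\bigl[u(\varphi_t+\Delta\varphi_x)+g(u)\varphi_x+f\varphi\bigr]\,dt+\int u_0\,\varphi(0)=0. \tag{2}
$$

For $\mu=\mu(x)\ge0$ put
$$
\|z\|_\mu^2=\|z\|_{0,\mu}^2=\int\mu z^2,\qquad \|z\|_{1,\mu}^2=\int\mu\,(z^2+|\nabla z|^2).
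$$
For $k\in\{0,1\}$ and $\alpha\ge0$, let $H^{k,\alpha}$ be the space with norm $\|\cdot\|_{k,\mu}$, where $\mu=(1+x_+)^{2\alpha}$ and $x_+=\max(x,0)$. Write $|D^1u|=|\nabla u|$ and $|D^2u|^2=u_{xx}^2+u_{xy}^2+u_{yy}^2$. The space $X^{k,\alpha}$ consists of the weakly continuous maps $u:[0,T]\to H^{k,\alpha}$ such that
$$
\sup_{x_0\in\mathbb R}\int_0^T\!\!\int_{x_0}^{x_0+1}\!\!\int_0^L|D^{k+1}u|^2\,dy\,dx\,dt<\infty \tag{3}
$$
and, if $\alpha>0$,
$$
\int_0^T\!\!\int_0^\infty\!\!\int_0^L(1+x)^{2\alpha-1}|D^{k+1}u|^2\,dy\,dx\,dt<\infty. \tag{4}
$$

**Theorem.** *Fix any of the boundary conditions (a)–(d).*

*(i) Let $g$ be locally Lipschitz, with $g(s)=o(|s|^3)$ as $|s|\to\infty$. Let $k\in\{0,1\}$, $\alpha\ge0$, $u_0\in H^{k,\alpha}$ and $f\in L^1(0,T;H^{k,\alpha})$. If $k=1$, assume also that $u_0\in V$ and $f(t)\in V$ for a.e. $t$. Then (1) has a weak solution in $X^{k,\alpha}$.*

*(ii) Let $g\in C^2$, with $g''$ of at most polynomial growth. Then (1) has at most one weak solution in $L^\infty(0,T;H^{1,1/2})$. In particular, it has at most one in $X^{1,\alpha}$ when $\alpha\ge1/2$.*

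### Previously known results

Baykova and Faminskii [1, Theorems 1.1 and 1.2] proved, for $1\le b<2$:

- existence in $X^{0,\alpha}$ when $g\in C^1$ and $|g'(s)|\le c(1+|s|^b)$;
- existence in $X^{1,\alpha}$, and uniqueness there for $\alpha\ge1/2$, when $g\in C^2$ and $|g''(s)|\le c(1+|s|^{b-1})$.

Either hypothesis gives $g(s)=O(|s|^{b+1})$ at infinity, so the Theorem contains both results. Section 4 of [1] obtains uniqueness for every $b\ge1$. It also has supplementary continuous dependence estimates, which we do not treat.

The proof in [1] truncates $g$ and adds viscosity. It rests on:

- seven lemmas on the linear problem, including a construction of exponentially decaying smooth solutions and a Holmgren duality argument;
- two fixed point arguments, one for each $k$;
- a weighted interpolation inequality with second-order and $L^\infty$ cases, whose proof is referred to earlier work;
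- a compactness theorem for evolution spaces.

I know of no other proof of the full result. Faminskii's later treatments of related problems [2, 3] also use parabolic regularization, a linear theory and weighted interpolation. For periodic conditions and integer power nonlinearities, Molinet and Pilod [11] and Farah and Molinet [4] prove well-posedness results in unweighted $H^1$ using Bourgain spaces. Their results do not cover general $g$ or $L^2$ data.

### What is new

The main contribution is the proof. We use the single approximate equation
$$
u_t+\partial_x\bigl(\Delta u+Jg(Ju)\bigr)=Jf,
$$
where $J$ mollifies in $x$ and projects onto finitely many eigenfunctions in $y$. Three facts make the argument short.

1. The nonlinear term is locally Lipschitz on $L^2$, and the solutions are smooth in space. So one Picard iteration serves all $k$ and $\alpha$, and the identities for the approximate solutions need no separate justification.
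2. The equation retains the conservation laws for mass and energy. The weights depend only on $x$ and commute with the projection. So both weighted identities involve just one commutator, which has an elementary pointwise bound.
3. The same $J$ smooths the difference of two weak solutions. So uniqueness needs no linear theory or duality.

None of the four ingredients listed above is used. Beyond basic real and functional analysis, we quote only the classical unweighted Sobolev and Gagliardo–Nirenberg inequalities on the strip:
$$
\|z\|\le C\|z\|_{W^{1,1}},\qquad \|z\|_{L^p}\le C_p\|z\|^{2/p}\|z\|_{H^1}^{1-2/p}\quad(2\le p<\infty). \tag{5}
$$
The existence proof never differentiates $g$, which is why (i) holds under weaker hypotheses than in [1].

The individual devices have a history. Monotone weights and local smoothing are due to Kato [8] and to Kruzhkov and Faminskii [9]. I know the regularization $Jg(Ju)$ from the work of Ginibre, Tsutsumi and Velo on one-dimensional dispersive equations [6, 7]; see [12] for a use in Zakharov–Kuznetsov scattering. The commutator bound is of Friedrichs' type [5]. Galerkin approximation in $y$ is used, for example, by Larkin [10], and the weak formulation is mollified in $x$ in [2]. The final nonlinear estimate in Section 5 follows the idea of [1].

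## 2. Weights and the smoothing operator

Subtracting a constant from $g$ does not change (2), so we assume $g(0)=0$. Put $G(s)=\int_0^sg$.

### Weights

Call a smooth function $\mu(x)$ *slow* if $|\mu'|\le\mu$. Then $\mu(x+s)\le e^{|s|}\mu(x)$, so $\mu$ is positive or identically zero. If $\mu$ and $\nu$ are slow, so is $\sqrt{\mu\nu}$. Applying the two inequalities in (5) to $\sqrt{\mu\nu}\,z^2$ and $\sqrt\mu\,z$ respectively gives
$$
\|\sqrt{\mu\nu}\,z^2\|\le C\|z\|_\nu\|z\|_{1,\mu}, \tag{6}
$$
$$
\|\sqrt\mu\,z\|_{L^p}\le C_p\|z\|_\mu^{2/p}\|z\|_{1,\mu}^{1-2/p}. \tag{7}
$$
The constants do not depend on the slow functions $\mu,\nu$.

Call a smooth function $\rho(x)$ a *weight* if
$$
\max(|\rho''|,|\rho'''|)\le\rho'\le\rho .
$$
Then $\rho$ and $\rho'$ are slow. The constant $1$ is a weight. So is $\theta(x)=(1+e^{-x})^{-1}$, because
$$
\theta'=\theta(1-\theta),\qquad\theta''=\theta'(1-2\theta),\qquad\theta'''=\theta'(1-6\theta').
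$$
Translates and positive superpositions of weights are weights.

### The operator $J$

Let $\psi_1,\psi_2,\dots$ be the trigonometric orthonormal basis of $L^2(0,L)$ that satisfies $-\psi_l''=\lambda_l\psi_l$ and the chosen boundary condition. Let $P=P_n$ be the projection in $y$ onto the span of $\psi_1,\dots,\psi_n$. Fix an even $j\in C_c^\infty(-1,1)$ with $j\ge0$ and integral $1$. Put $j_n(s)=nj(ns)$ and
$$
Jz=J_nz=j_n*Pz\qquad\text{(convolution in $x$)}.
$$

Let $Y=Y_n$ be the set of sums $\sum_{l\le n}c_l(x)\psi_l(y)$ with $c_l\in\bigcap_mH^m(\mathbb R)$. This space is invariant under $\partial_x$ and $\Delta$. Its elements satisfy the boundary condition, so $[z\tilde z_y]_{y=0}^{y=L}=0$ for $z,\tilde z\in Y$. Hence no boundary terms appear in the integrations by parts below.

The operator $J$ is a symmetric contraction on $L^2$ and commutes with $\partial_x$. It maps $L^2$ into $Y$, and for fixed $n$ it is bounded from $L^2$ to every $H^m(\Sigma)$ and to $L^\infty$. We compare it with the local average
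$$
Mz(x,y)=\frac n2\int_{-1/n}^{1/n}|z(x-s,y)|\,ds .
$$
For slow $\mu$ and $p\ge1$, Jensen's inequality gives
$$
\int\mu\,(Mz)^p\le e\int\mu\,|z|^p. \tag{8}
$$

**Lemma.** *The following bounds hold with constants depending only on $j$.*

*(A) Let $\mu$ be slow. Let $z\in L^2$ if $k=0$, let $z\in V$ if $k=1$, and suppose $\|z\|_{k,\mu}<\infty$. Then*
$$
\|Jz\|_{k,\mu}\le C\|z\|_{k,\mu},\qquad \|J_nz-z\|_{k,\mu}\to0. \tag{9}
$$

*(B) Let $\rho$ be a bounded weight, let $z\in Y$, and put $Kz=J\bigl((\rho z)_x\bigr)-\rho Jz_x$. Then, pointwise,*
$$
|Jz|\le C\,Mz,\qquad |Kz|\le C\rho'\,Mz. \tag{10}
$$

*Proof.* (A) If $\zeta\in H^1(0,L)$ satisfies the conditions defining $V$, then $\int_0^L\zeta'\psi_l'=\lambda_l\int_0^L\zeta\psi_l$. So the $\psi_l$ also form an orthogonal basis of this subspace of $H^1(0,L)$, and $P$ is an orthogonal projection there too. Integrating against $\mu(x)\,dx$ gives (9) with $P$ in place of $J$. Translations in $x$ by $|s|\le1$ are strongly continuous and have norm at most $\sqrt e$ for $\|\cdot\|_{k,\mu}$. So (9) also holds for convolution with $j_n$, and hence for $J$.

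(B) Since $P$ fixes $z$ and $\rho z$, we have $Jz=j_n*z$ and
$$
Kz(x,y)=\int_{-1/n}^{1/n} j_n'(s)\bigl(\rho(x-s)-\rho(x)\bigr)z(x-s,y)\,ds .
$$
Now use $|\rho(x-s)-\rho(x)|\le e|s|\rho'(x)$ and $j_n(s)+|sj_n'(s)|\le Cn$. ∎

We also need Kato's identity. Suppose $z_t+\partial_x(\Delta z+h)=F$, with all terms taking values in $Y$. Multiplying by $2\rho z$ and integrating by parts gives
$$
\frac d{dt}\|z\|_\rho^2+\int\rho'(3z_x^2+z_y^2)=\int\rho'''z^2+2\int h\,(\rho z)_x+2\int\rho zF. \tag{11}
$$

## 3. The approximate solutions

In Sections 3 and 4 we assume the hypotheses of (i). Then, for every $\delta>0$,
$$
|g(s)|\le\delta|s|^3+C_\delta|s|,\qquad |G(s)|\le\delta s^4+C_\delta s^2. \tag{12}
$$
Fix $n$ and consider
$$
u_t+\partial_x(\Delta u+h)=Jf,\quad u(0)=Ju_0,\qquad\text{where } v=Ju,\quad h=Jg(v). \tag{13}
$$

On $PL^2$, the linear group $W(t)=e^{-t\partial_x\Delta}$ multiplies $\widehat{c_l}(\xi)$ by $e^{it\xi(\xi^2+\lambda_l)}$. It therefore preserves every Sobolev norm of each $c_l$. Since $J$ maps $L^2$ boundedly to $L^\infty$, the map $N(z)=\partial_xJg(Jz)$ is Lipschitz from bounded subsets of $L^2$ into every $H^m$. Picard iteration in $PL^2$ gives a local solution of
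$$
u(t)=W(t)Ju_0+\int_0^tW(t-\tau)\bigl(Jf-N(u)\bigr)(\tau)\,d\tau,
$$
and this solution continues as long as $\|u(t)\|$ stays bounded. The formula shows that $u(t)\in Y$, that $u$ is absolutely continuous with values in every $H^m$, and that (13) holds for a.e. $t$. This justifies all the calculations in this section, where $\rho$ is always a bounded weight.

By the symmetry of $J$, for $z\in Y$,
$$
\int h\,(\rho z)_x=\int\rho\,g(v)Jz_x+\int g(v)Kz. \tag{14}
$$
Take $z=u$ and use $g(v)Ju_x=G(v)_x$. Then (11) becomes the **mass identity**
$$
\frac d{dt}\|u\|_\rho^2+\int\rho'(3u_x^2+u_y^2)=\int\rho'''u^2+2\int\bigl(g(v)Ku-\rho'G(v)\bigr)+2\int\rho\,uJf. \tag{15}
$$
For $\rho=1$ we have $K=0$, and (15) gives
$$
\|u(t)\|\le\|u_0\|+\int_0^T\|f\|\,d\tau. \tag{16}
$$
Hence $u$ exists on all of $[0,T]$.

**Proposition.** *Let $k\in\{0,1\}$, with the data in $V$ if $k=1$. Let $\rho\ge1$ be a bounded weight such that $\|u_0\|_{k,\rho}+\int_0^T\|f\|_{k,\rho}\,dt\le B$. Then the solution of (13) satisfies*
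$$
\sup_{0\le t\le T}\|u(t)\|_{k,\rho}^2+\int_0^T\|D^{k+1}u\|_{\rho'}^2\,dt\le C, \tag{17}
$$
*where $C$ depends only on $B,T,L,g$ and $j$.*

*Proof for $k=0$.* Let $\mu$ be $\rho$ or $\rho'$. By (12), (10) and (8),
$$
\int\mu\bigl(|g(v)|\,Mu+|G(v)|\bigr)\le C\delta\int\mu u^4+C_\delta\|u\|_\mu^2 .
$$
By (6) with $\nu=1$ and by (16), $\int\mu u^4\le CB^2\|u\|_{1,\mu}^2$. So, for every $\eta>0$,
$$
\int\mu\bigl(|g(v)|\,Mu+|G(v)|\bigr)\le\eta\|\nabla u\|_\mu^2+C_\eta\|u\|_\mu^2. \tag{18}
$$
In (15), use $|Ku|\le C\rho'Mu$ and then (18) with $\mu=\rho'$ and small $\eta$. This gives
$$
\frac d{dt}\|u\|_\rho^2+\frac12\|\nabla u\|_{\rho'}^2\le C\,(1+\|f\|_\rho)(1+\|u\|_\rho^2).
$$
Gronwall's inequality proves (17) for $k=0$.

*Proof for $k=1$.* Put
$$
E=\int\rho\,\bigl(|\nabla u|^2-2G(v)\bigr)+C_1 .
$$
We already know that $\|u\|_\rho\le C$. By (18) with $\mu=\rho$ and $\eta=1/4$, we can choose the constant $C_1$ so that
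$$
\tfrac12\bigl(1+\|u\|_{1,\rho}^2\bigr)\le E\le C\bigl(1+\|u\|_{1,\rho}^2\bigr). \tag{19}
$$
In particular $E(0)\le C$, by (9).

Let $w=\Delta u+h$, so that $u_t=-w_x+Jf$. The contribution of $f$ to $dE/dt$ is
$$
S=2\int\rho\,\bigl(\nabla u\cdot\nabla Jf-g(v)J^2f\bigr).
$$
Integrating by parts, and then using (14) with $z=w$, we get
$$
\begin{aligned}
\frac{dE}{dt}-S&=2\int(\rho\Delta u+\rho'u_x)\,w_x+2\int\rho\,g(v)Jw_x\\
&=2\int\rho\,ww_x+2\int\rho'hw+2\int\rho'u_xw_x-2\int g(v)Kw .
\end{aligned}
$$
The first two terms in the last line add up to
$$
\int\rho'(2hw-w^2)=\int\rho'\bigl(h^2-(\Delta u)^2\bigr).
$$
The third equals $-2\int\rho'|\nabla u_x|^2+\int\rho'''u_x^2-2\int h\,(\rho'u_x)_x$. We obtain the **energy identity**
$$
\begin{aligned}
&\frac{dE}{dt}+\int\rho'\bigl((\Delta u)^2+2|\nabla u_x|^2\bigr)\\
&\qquad=\int\bigl[\rho'''u_x^2+\rho'h^2-2h(\rho'u_x)_x-2g(v)Kw\bigr]+S .
\end{aligned}\tag{20}
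$$

Since $u_{yy}^2\le2(\Delta u)^2+2u_{xx}^2$, the integral on the left is at least $\frac12\|D^2u\|_{\rho'}^2$. By (8)–(10),
$$
\|h\|_{\rho'}\le C\|g(v)\|_{\rho'},\qquad
\Bigl|\int g(v)Kw\Bigr|\le C\|g(v)\|_{\rho'}\bigl(\|\Delta u\|_{\rho'}+\|h\|_{\rho'}\bigr).
$$
So the integral on the right of (20) is at most
$$
\tfrac14\|D^2u\|_{\rho'}^2+C\|u_x\|_{\rho'}^2+C\|g(v)\|_{\rho'}^2 .
$$

It remains to bound $g(v)$ and $S$. By (12), Hölder's inequality, (7) and (9),
$$
\|g(v)\|_{\rho'}\le C\|v\|_{\rho'}+C\|v\|_{L^6}^2\|\sqrt{\rho'}\,v\|_{L^6}\le C\bigl(1+\|u\|_{H^1}^2\bigr)\|u\|_{1,\rho'},
$$
$$
|S|\le C\|u\|_{1,\rho}\|f\|_{1,\rho}+C\|v\|_{L^4}^2\|\sqrt\rho\,v\|_{L^4}\|\sqrt\rho\,J^2f\|_{L^4}\le C\|f\|_{1,\rho}\,E .
$$
The last step uses (19) and $\|v\|_{L^4}^2\le C\|u\|\,\|u\|_{H^1}\le C\|u\|_{1,\rho}$, which follows from (16) and $\rho\ge1$. Altogether,
$$
\frac{dE}{dt}+\frac14\|D^2u\|_{\rho'}^2\le C\bigl(1+\|u\|_{H^1}^4\bigr)\|u\|_{1,\rho'}^2+C\|f\|_{1,\rho}\,E. \tag{21}
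$$

Apply (21) first to the weight $1$, which satisfies the hypothesis with the same $B$. The first term on the right vanishes, and Gronwall's inequality gives $\|u\|_{H^1}\le C$. For the given $\rho$, the right side of (21) is therefore at most $C(1+\|f\|_{1,\rho})E$. A second use of Gronwall's inequality proves (17). ∎

## 4. Proof of existence

Write $u_n$ for the solution of (13), and $v_n=J_nu_n$. Apply the Proposition with $k=0$ and $\rho=1+\theta$. Together with (9) and (6), it gives
$$
\sup_t\|u_n(t)\|+\int_0^T\|v_n\|_{1,\theta'}^2\,dt+\int_0^T\!\!\int\theta'v_n^4\,dt\le C. \tag{22}
$$
By (12), $g(v_n)$ is then bounded in $L^{4/3}((0,T)\times Q_r)$ for every $r$.

**Weak convergence at every time.** For $\phi\in C_c^\infty(\Sigma)$,
$$
\frac d{dt}\int u_n\phi=\int\bigl[u_n\Delta\phi_x+g(v_n)J_n\phi_x+fJ_n\phi\bigr].
$$
The functions $J_n\phi_x$ vanish outside a fixed $Q_r$ and are bounded in $H^1\subset L^4$. So the first two terms on the right are bounded in $L^{4/3}(0,T)$, and the third is at most $\|f(t)\|\,\|\phi\|$ in absolute value. Thus the functions $t\mapsto\int u_n\phi$ are bounded and equicontinuous. Apply the Arzelà–Ascoli theorem to a countable set of $\phi$ dense in $L^2$. Along a diagonal subsequence, $u_n(t)\rightharpoonup u(t)$ in $L^2$ for every $t$, and $u$ is weakly continuous in $L^2$. Since $J_n$ is symmetric and tends strongly to the identity, also $v_n(t)\rightharpoonup u(t)$.

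**Strong local convergence.** Let $(e_i)$ be the orthonormal cosine basis of $L^2(Q_r)$. By Parseval's identity, for every $\varepsilon>0$ there is $i_0$ such that
$$
\|z\|_{L^2(Q_r)}^2\le\sum_{i\le i_0}\Bigl(\int_{Q_r}ze_i\Bigr)^2+\varepsilon\|\nabla z\|_{L^2(Q_r)}^2\qquad\text{for all }z\in H^1(Q_r).
$$
Take $z=v_n-v_m$ and integrate in $t$. The finite sum tends to $0$ as $n,m\to\infty$, by dominated convergence. The last term is at most $C_r\varepsilon$, by (22). Hence $v_n\to u$ in $L^2((0,T)\times Q_r)$ for every $r$, and almost everywhere along a further subsequence. The sequence $g(v_n)$ is bounded in $L^{4/3}((0,T)\times Q_r)$ and converges a.e. to $g(u)$, so it converges weakly to $g(u)$ in that space.

**The equation.** For a test function $\varphi$, (13) gives
$$
\int_0^T\!\!\int\bigl[u_n(\varphi_t+\Delta\varphi_x)+g(v_n)J_n\varphi_x+fJ_n\varphi\bigr]\,dt+\int u_0\,J_n\varphi(0)=0 .
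$$
Since $\varphi_x(t)\in V$, (9) and dominated convergence give $J_n\varphi_x\to\varphi_x$ in $L^4((0,T)\times\Sigma)$. These functions vanish outside a fixed bounded set. Letting $n\to\infty$ gives (2), so $u$ is a weak solution.

**Membership in $X^{k,\alpha}$.** By weak lower semicontinuity, $u$ satisfies (17) for every bounded weight $\rho\ge1$.

The weights $1+\theta(x-x_0)$ lie between $1$ and $2$, and their derivatives are at least $\theta'(1)$ on $[x_0,x_0+1]$. They give (3) and the boundedness of $u(t)$ in $H^{k,0}$.

If $\alpha>0$, use also the bounded weights
$$
\rho_R(x)=1+\int_0^R(1+s)^{2\alpha-1}\theta(x-s)\,ds,\qquad R>1 .
$$
With positive constants depending only on $\alpha$, they satisfy
$$
\begin{aligned}
\rho_R(x)&\le C(1+x_+)^{2\alpha}&&\text{for all }x,\\
\rho_R(x)&\ge c(1+x_+)^{2\alpha}&&\text{for }x\le R,\\
\rho_R'(x)&\ge c(1+x)^{2\alpha-1}&&\text{for }0\le x\le R-1 .
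\end{aligned}
$$
For the first bound, split the integral at $s=x_+$ and use $\theta(x-s)\le\min(1,e^{x-s})$. For the second, keep only $0\le s\le x_+$. For the third, keep only $x\le s\le x+1$.

By the first bound, the constant in (17) is independent of $R$. Letting $R\to\infty$ gives (4) and the boundedness of $u(t)$ in $H^{k,\alpha}$.

Finally, a map that is bounded in the Hilbert space $H^{k,\alpha}$ and weakly continuous in $L^2$ is weakly continuous in $H^{k,\alpha}$. This proves (i). ∎

## 5. Proof of uniqueness

Let $|g''(s)|\le C(1+|s|^m)$ with $m\ge1$. Let $u,\tilde u\in L^\infty(0,T;H^{1,1/2})$ be weak solutions with the same data. Constants may now depend on their norms in this space. Put
$$
\rho=\log(1+e^x)=\int_0^\infty\theta(x-s)\,ds,\qquad\omega=1+\rho .
$$
Then $\rho$ is a weight with $\rho'=\theta$, and $\omega$ is slow and comparable to $1+x_+$. The inequality $\rho\le e^x$ is equivalent to
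$$
\rho\le\omega\rho'. \tag{23}
$$
Set
$$
z=u-\tilde u,\qquad h=g(u)-g(\tilde u),\qquad U=|u|+|\tilde u|,\qquad Z=U+|u_x|+|\tilde u_x| .
$$
We have $|h|\le C(U+U^{m+2})$ and $\omega\ge1$. So (7), applied to $u$ and $\tilde u$, gives for a.e. $t$
$$
\|z\|_{1,\omega}+\|h\|_\omega+\|Z\|_\omega+\|\sqrt\omega\,U^m\|_{L^6}\le C. \tag{24}
$$

**Kato's inequality for $z$.** Subtract the identities (2) for $u$ and $\tilde u$. Use the test functions $(j_n*\phi)(t,x)\psi_l(y)$, where $l\le n$ and $\phi\in C_c^\infty([0,T)\times\mathbb R)$. This shows that $z_n=J_nz$ satisfies
$$
z_n(t)=-\int_0^t\partial_x(\Delta z_n+J_nh)\,d\tau\qquad\text{for a.e. }t.
$$
For fixed $n$, every space derivative of $z_n$ and $J_nh$ is bounded in $\|\cdot\|_\omega$, by (24) and the compact support of $j_n$. So (11) applies to $z_n$ with the unbounded weight $\rho\le\omega$.

Integrate (11) in time and let $n\to\infty$. By (9), for a.e. $t$ we have $z_n\to z$, $\partial_xz_n=J_nz_x\to z_x$ and $J_nh\to h$ in $\|\cdot\|_\omega$, with bounds uniform in $t$. For the gradient term on the left, use weak lower semicontinuity. We obtain, for a.e. $t$,
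$$
\|z(t)\|_\rho^2+\int_0^t\|\nabla z\|_{\rho'}^2\,d\tau\le\int_0^t\Bigl(\|z\|_\rho^2+2\int h\,(\rho z)_x\Bigr)d\tau. \tag{25}
$$

**The nonlinear term.** Write $h=az$, where $a=\int_0^1g'(\tilde u+sz)\,ds$. Then
$$
|a|+|a_x|\le C(1+Z+U^mZ).
$$
By (23), Hölder's inequality, (24), (6) and (7),
$$
\int\rho Zz^2\le\|Z\|_\omega\,\|\sqrt{\rho\rho'}\,z^2\|\le C\|z\|_\rho\|z\|_{1,\rho'},
$$
$$
\int\rho\,U^mZz^2\le\|Z\|_\omega\,\|\sqrt\omega\,U^m\|_{L^6}\,\|\sqrt{\rho'}\,z\|_{L^6}^2\le C\|z\|_\rho^{2/3}\|z\|_{1,\rho'}^{4/3}.
$$
These bounds and (24) show that $\rho az^2$ and its $x$-derivative are integrable. So we may integrate by parts in $x$. Young's inequality then gives
$$
2\int h\,(\rho z)_x=\int(a\rho'-a_x\rho)z^2\le C\int\rho\,(1+Z+U^mZ)z^2\le\|\nabla z\|_{\rho'}^2+C\|z\|_\rho^2 .
$$
Inserting this in (25) yields $\|z(t)\|_\rho^2\le C\int_0^t\|z\|_\rho^2\,d\tau$ for a.e. $t$. Since $\rho>0$, Gronwall's inequality gives $z=0$. This proves (ii). ∎
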